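\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

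\title{Cohomology of affine varieties with group ring coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the fundamental group of a smooth affine variety has a large complex linear representation, then the cohomology of the variety with group ring coefficients is free abelian and is concentrated in the middle degree. Complements of essential hyperplane arrangements are a special case. The conclusion can fail if the fundamental group is only assumed to be large.
\end{abstract}

\section*{ }
A \emph{variety} is an irreducible quasi-projective variety over $\bC$. Let $X$ be a smooth variety and put $\pi=\pi_1(X)$. Following Koll\'ar \cite{kol95}, a homomorphism $\rho$ from $\pi$ to a group is \emph{large} if $\rho(\pi_1(C))$ is infinite for every nonconstant morphism $C\to X$ from a smooth curve. The group $\pi$ is \emph{large} if its identity map is large. A \emph{representation} is a homomorphism to some $\GL_N(\bC)$.

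The purpose of this paper is to prove the following.

\begin{theorem}\label{t:main}
Let $X$ be a smooth affine variety of dimension $n$ whose fundamental group $\pi$ has a large representation. Then $H^i(X;\bZ\pi)=0$ for $i\neq n$, and $H^n(X;\bZ\pi)$ is free abelian.
\end{theorem}

If $X$ is the complement of an essential hyperplane arrangement, then a faithful character of $H_1(X)$ is large. Any arrangement complement is homotopy equivalent to an essential one, so we recover the theorem of Davis, Januszkiewicz, Leary and Okun \cite{djlo}. That theorem was extended to toric and elliptic arrangements in \cite{dse,dsy,ds}; for the abelian counterpart see also \cite{gl,lmw1}. The most general earlier criterion we know is that of Liu, Maxim and Wang \cite[Theorem~1.1]{lmw2}, which builds on work of Denham and Suciu \cite{ds}. It asks for a normal crossing compactification whose strata are Stein and whose local fundamental groups inject into $\pi$. It does not ask for a representation, but it forces $\pi$ to contain $\bZ^n$. Theorem~\ref{t:main} has no hypothesis on a compactification. For example, it applies to the complement of a general hyperplane section of a compact ball quotient, where $\pi$ contains no $\bZ^3$.

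One would like to assume only that $\pi$ is large. Using a recent counterexample to the Shafarevich conjecture \cite{oai}, we show that this is not enough.

\begin{theorem}\label{t:counter}
There is a smooth affine variety $X$ of dimension $5$, with large fundamental group $\pi$, such that $H^i(X;\bZ\pi)$ is nonzero both for $i=5$ and for some $i<5$.
\end{theorem}

Theorem~\ref{t:main} is a case of a result about an arbitrary representation $\rho$ of the fundamental group of an arbitrary smooth variety $X$. By \cite[Theorem~1.3]{bbt2} there is a morphism $s$ from $X$ to an algebraic space, the \emph{Shafarevich morphism}, with the following property: for a morphism $f\colon Z\to X$ from a smooth variety, $sf$ is constant if and only if $\rho(\pi_1(Z))$ is finite. (When $\rho$ is large, the identity of $X$ has this property, which is the only one we use.) Given such an $f$ and a subvariety $Y$ of $Z$, put $e(Y)=\dim sf(Y)$. The \emph{rank} of $Z$ is
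\[
l(Z):=\min_{Y\subseteq Z}\,\bigl(2\codim_Z Y+e(Y)\bigr).
\]
If $\rho$ is large and $f$ is quasi-finite, then $l(Z)=\dim Z$. If $X$ is a hyperplane complement and $\rho$ is a faithful character of $H_1(X)$, then $l(X)$ is the rank of the arrangement.

Let $K_Z$ be the kernel of $\pi_1(Z)\to\pi$. Call a $\pi_1(Z)$-module $L$ \emph{induced} if it is induced from a $K_Z$-module. Equivalently,
\begin{equation}\label{e:induced}
L=\bigoplus_{t\in I}L_t,\qquad \gamma L_t=L_{\gamma t},
\end{equation}
where $I$ is a $\pi_1(Z)$-set all of whose stabilizers equal $K_Z$. So a pullback of an induced module is induced, and so is its tensor product with any module. Examples are $\bZ\pi$, and $\bZ[\pi_1(Z)/H]$ for any subgroup $H$ of $K_Z$.

\begin{theorem}\label{t:rank}
Let $X$ be a smooth variety, $\rho$ a representation of $\pi_1(X)$, and $f\colon Z\to X$ a morphism from a smooth variety. Let $L$ be an induced $\pi_1(Z)$-module. Then $H^i(Z;L)=0$ for $i<l(Z)$. If $L$ is free abelian, then so is $H^{l(Z)}(Z;L)$.
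\end{theorem}

The range is optimal (Remark~\ref{r:sharp}). A smooth affine variety of dimension $n$ has the homotopy type of a finite complex of dimension at most $n$. Hence Theorem~\ref{t:main} follows on taking $Z=X$ and $L=\bZ\pi$.

\begin{corollary}[cf.~\cite{djlo}]
For $X$ as in Theorem~\ref{t:main}, $H^n(X;\bZ\pi)$ is a nonzero $\bZ\pi$-module of type $F\!L$. If $X$ is aspherical, then $\pi$ is a duality group of dimension $n$.
\end{corollary}
\begin{proof}
The cellular cochains of a finite model of dimension at most $n$, with coefficients in $\bZ\pi$, resolve $H^n(X;\bZ\pi)$ by finitely generated free modules. If this module were zero, the cochain complex would be contractible, and tensoring with $\bZ$ would give $H^0(X;\bZ)=0$. The last assertion is then the Bieri--Eckmann criterion.
\end{proof}

\begin{corollary}
Let $Z$ be a smooth affine variety of dimension $n$ with a quasi-finite morphism to a product $X$ of semi-abelian varieties and quotients of bounded symmetric domains by torsion-free lattices. For every subgroup $H$ of $K_Z$, the cohomology $H^*(Z;\bZ[\pi_1(Z)/H])$ is free abelian and vanishes outside degree $n$.
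\end{corollary}
\begin{proof}
The group $\pi_1(X)$ is linear and torsion-free. It is large because on a smooth curve an exact logarithmic form is zero and a bounded holomorphic function is constant. Apply Theorem~\ref{t:rank}.
\end{proof}

\begin{corollary}[cf.~\cite{gl,lmw2}]
Let $X$ be as in Theorem~\ref{t:main}, and let $\cP$ be an algebraically constructible perverse sheaf on $X$. Then $H^i(X;\cP\otimes\bZ\pi)=0$ for $i\neq0$.
\end{corollary}
\begin{proof}
For $i>0$ this is Artin vanishing for weakly constructible complexes \cite[\S2.2]{lmw2}. Let $\iota\colon Y\to X$ be a stratum of a Whitney stratification adapted to $\cP$. The cohomology sheaves of $\iota^!(\cP\otimes\bZ\pi)=(\iota^!\cP)\otimes\bZ\pi$ are induced local systems, and they vanish in degrees below $-\dim Y$. By Theorem~\ref{t:rank}, this complex has no hypercohomology in negative degrees. The case $i<0$ follows by adding one stratum at a time.
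\end{proof}

When $X$ is projective and $\rho$ is large, the universal cover is Stein \cite{ekpr}, and the vanishing of $H^i(X;\bZ\pi)$ for $i<n$ follows at once (cf.~\cite{bss}). This argument gives nothing for affine varieties, all of whose covers are Stein. We need in addition a plurisubharmonic (psh) function that tends to $-\infty$ at the boundary. We construct one on a cover of the base of a suitable fibration, and treat the fibers by induction.

By a \emph{compactification} of a smooth variety $B$ we mean a smooth projective variety $\ol B$ in which $B$ is the complement of a simple normal crossing divisor $D$. Let $\wh B$ be the real oriented blow-up of $\ol B$ along the components of $D$. It is a compact triangulable manifold with boundary, with interior $B$. A subgroup $H$ of $\pi_1(B)$ determines a cover $B_H$ of $B$, which is the interior of a cover $W$ of $\wh B$. Call $H$ \emph{good} if, for some compactification, there is a continuous function $\phi\colon W\to[-\infty,\infty)$ such that
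\begin{enumerate}[\upshape(i)]
\item $\phi$ is finite and psh on $B_H$, and $\phi=-\infty$ on $\partial W$;
\item for each $c\in\bR$, the part of $\{\phi\le c\}$ over any compact subset of $B$ is compact.
\end{enumerate}

\begin{lemma}[cf.~\cite{an}]\label{l:good}
Let $B$ be a smooth affine variety of dimension $b$, and let $L$ be a $\pi_1(B)$-module induced from a good subgroup $H$. Then $H^i(B;L)=0$ for $i\ne b$. If $L$ is free abelian, then so is $H^b(B;L)$.
\end{lemma}
\begin{proof}
Since $B$ is affine, there is no cohomology above degree $b$. Let $L$ be induced from the $H$-module $L_0$. By Lefschetz duality and Shapiro's lemma,
\[
H^i(B;L)=H_{2b-i}(\wh B,\partial\wh B;L)=H_{2b-i}(W,\partial W;L_0).
\]
For the rest of the proof, homology has coefficients in $L_0$. Put $V_c=\{\phi<c\}$, an open neighborhood of $\partial W$.

Let $(P,Q)$ be a pair of compact sets in $(W,V_c)$. A small push along a collar moves it, within $(W,V_c)$, to a pair $(P',Q')$ in $B_H$. The manifold $B_H$ covers a Stein manifold, so it is Stein and has a smooth strictly psh exhaustion $\chi\ge0$. For small $\eps>0$, the function $\max(\phi,c-1)+\eps\chi$ is a continuous strictly psh exhaustion that is at least $\phi$ everywhere and is less than $c$ on $Q'$. By Richberg's theorem we can approximate it uniformly by a strictly psh Morse function. This function has a regular sublevel set $\Omega$ with $Q'\subseteq\Omega\subseteq V_c$, and its critical points have index at most $b$. Thus the inclusion induces a factorization
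\begin{equation}\label{e:factor}
H_j(P,Q)\longrightarrow H_j(B_H,\Omega)\longrightarrow H_j(W,V_c).
\end{equation}
The middle group is zero for $j>b$, and for $j=b$ it is a subgroup of a direct sum of copies of $L_0$. Every class is carried by a compact pair, so
\begin{equation}\label{e:runge}
H_j(W,V_c)=0\qquad\text{for all $j>b$ and all $c$.}
\end{equation}

Take a self-map of $\wh B$ that collapses an open collar onto $\partial\wh B$ and is homotopic to the identity relative to $\partial\wh B$. Lifting the homotopy gives a map $r\colon W\to W$. By (ii), $r(V_c)$ lies in the union of $\partial W$ and a compact set, and $r(V_c)=\partial W$ for $c\ll0$. For $c\ll0$ the map $H_j(W,\partial W)\to H_j(W,V_c)$ therefore has the left inverse $r_*$. With \eqref{e:runge}, this proves the vanishing.

Now suppose $L_0$ is free abelian, and put $E=H_b(W,\partial W)$. Choose $c_0<c_1<\cdots$ tending to infinity, and finite subcomplexes $\emptyset=P_0=P_1\subseteq P_2\subseteq\cdots$ of $W$, such that
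\[
r(V_{c_m})\subseteq P_m\cup\partial W\subseteq V_{c_{m+1}}.
\]
By \eqref{e:runge}, $E_m:=H_b(V_{c_m},\partial W)$ is identified with the kernel of $E\to H_b(W,V_{c_m})$. These subgroups exhaust $E$, and $E_1=0$. The natural map $E_{m+2}\to H_b(W,V_{c_{m+1}})$ is the composition
\[
E_{m+2}\xrightarrow{\ r_*\ }H_b(P_{m+2}\cup\partial W,\,P_m\cup\partial W)\longrightarrow H_b(W,V_{c_{m+1}}).
\]
The first arrow kills $E_m$. By excision and \eqref{e:factor}, the second factors through a free abelian group $F_m$. Hence the kernel $J_m$ of $E_{m+2}\to F_m$ satisfies $E_m\subseteq J_m\subseteq E_{m+1}$. So $E$ is the union of the chain $0=J_0\subseteq J_1\subseteq\cdots$, and each quotient $J_{m+1}/J_m$ is free because it embeds in $F_m$. It follows that $E$ is free abelian.
\end{proof}

Given a compactification $\ol Z$ of $Z$ with boundary $D$, let $\delta<1$ be the norm of the canonical section of $\cO(D)$ in a smooth metric. A continuous real function $h$ on a cover of $Z$ is \emph{sublogarithmic} if $h/\log\delta$ tends to $0$ at each boundary point of the corresponding cover of $\wh Z$. Any morphism $Z'\to Z$ of smooth varieties extends to $\ol{Z'}\to\ol Z$ for a suitable $\ol{Z'}$, and local equations of $D$ pull back to monomials times units. So the morphism extends continuously to the real blow-ups, and $|\log\delta|\le C|\log\delta'|$ for some constant $C$. Hence sublogarithmic functions pull back to sublogarithmic functions.

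Let $f\colon Z\to X$ be as in Theorem~\ref{t:rank}, and let $\wt Z$ be the universal cover. A \emph{gauge} on $Z$ consists of
\begin{itemize}
\item an isometric action of $\pi_1(Z)/K_Z$ on a metric space $\Delta$,
\item a point $o\in\Delta$ whose orbit meets each bounded set in a finite set,
\item a continuous equivariant map $u\colon\wt Z\to\Delta$, and
\item a nonzero smooth closed semipositive $(1,1)$-form $\omega$ on $Z$,
\end{itemize}
subject to the following conditions, in which $\psi=\dist(u,o)^2$.
\begin{enumerate}[\upshape(a)]
\item $dd^c\psi\ge\omega$ on $\wt Z$, in the sense of currents.
\item For some $\ol Z$, the function $\psi$ is sublogarithmic and $\omega=\beta+dd^cg$, where $\beta$ is a smooth closed $(1,1)$-form on $\ol Z$ and $g$ is a smooth sublogarithmic function on $Z$.
\item There is a dominant rational map $q\colon Z\dashrightarrow B$ such that, over a dense Zariski open subset of $Z$, $\ker\omega=\ker dq$ and $u$ is locally constant along the fibers of $q$.
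\end{enumerate}
Conditions (a) and (b) are preserved by pullback along any morphism, and a gauge pulls back to a gauge along an \'etale morphism. The idea of correcting a function like $\psi$ by a K\"ahler potential comes from Eyssidieux \cite{eys}.

\begin{lemma}\label{l:fibration}
Suppose $Z$ has a gauge. Then there are a variety $Z'$, \'etale over $Z$, and a smooth morphism $q\colon Z'\to B$ onto a smooth affine variety of positive dimension, such that $q$ is a topological fiber bundle with connected fibers and $q_*(K_{Z'})$ lies in a good subgroup of $\pi_1(B)$.
\end{lemma}
\begin{proof}
Take $q$ as in (c). After replacing $\bC(B)$ by its algebraic closure in $\bC(Z)$, the generic fiber is geometrically irreducible. Shrink $Z$ so that $q$ is a morphism and (c) holds everywhere. After an \'etale base change, $B$ and $q$ are smooth, $q$ has a section $\sigma$, and $q$ is a topological fiber bundle with connected fibers. Pull back the data of the gauge along $\sigma$, and denote the results by $u_B$, $\psi_B$ and $\omega_B=\beta+dd^cg$. They satisfy (a) and (b) for some $\ol B$, with boundary $D$. By (c), $\dim B>0$ and $\omega_B$ is positive definite.

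The lift $\tilde q\colon\wt Z\to\wt B$ is a fibration of a connected space over a simply connected one, so its fibers are connected. By (c), $u=u_B\circ\tilde q$. Let $H\subseteq\pi_1(B)$ be the stabilizer of the function $\psi_B$. Since $u$ is $K_Z$-invariant, $H$ contains $q_*(K_Z)$. Let $\pi_1(B)$ act on $\Delta$ through $\sigma_*$. Then
\[
\psi_B(\gamma x)=\dist(u_B(x),\gamma^{-1}o)^2,
\]
so $H$ contains the stabilizer of $o$. If $x$ is confined to a compact set and $\psi_B(\gamma x)\le c$, then there are finitely many possibilities for $\gamma^{-1}o$, hence for $H\gamma$. So $\psi_B$, as a function on $B_H$, satisfies (ii).

Next, $g$ is bounded above. Indeed, take a polydisc in $\ol B$ on which $D=\{z_1\cdots z_k=0\}$ and $\beta=dd^ch$. For $\eps>0$ the function $g+h+\eps\log|z_1\cdots z_k|$ is psh off $D$ and tends to $-\infty$ along $D$. It is therefore bounded by its maximum on the distinguished boundary, which misses $D$. Now let $\eps\to0$.

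Consequently $\omega_B$ extends to a closed positive current on $\ol B$ in the class of $\beta$. The top power of its absolutely continuous part has positive integral. By Boucksom's theorem \cite[Theorem~4.7]{bou}, a class on a compact K\"ahler manifold that contains such a current also contains a K\"ahler current, and by Demailly's regularization \cite{dem} the latter can be taken to have analytic singularities. Thus there are a K\"ahler form $\omega_0$ on $\ol B$ and a function $g_1$, bounded above and smooth off a proper algebraic subset, with $\beta+dd^cg_1\ge\omega_0$.

Let $D'$ be an ample effective divisor whose support contains that subset and $D$, and let $\delta'$ be a smooth norm of its canonical section. Over the affine variety $B'=\ol B-D'$, define a function on $B_H$ by
\[
\phi=\psi_B-g+g_1+\eps\log\delta'.
\]
Then $dd^c\phi\ge\omega_0+\eps\,dd^c\log\delta'$, which is positive for small $\eps>0$. The function $\psi_B-g$ is sublogarithmic and $g_1$ is bounded above. Hence, for a compactification of $B'$ dominating $\ol B$, $\phi$ tends to $-\infty$ at each boundary point. Finally, $\phi$ satisfies (ii), because $\phi-\psi_B$ is a continuous function on $B'$. So the inverse image of $H$ in $\pi_1(B')$ is good, and $q^{-1}(B')\to B'$ is the required morphism.
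\end{proof}

It remains to find gauges. In the solvable case the difficulty is that an abelian quotient of $\pi_1(Z)$ need not come from a morphism. We produce a morphism from the Galois action on \'etale fundamental groups.

\begin{lemma}\label{l:solvable}
Suppose $\rho(\pi_1(Z))$ is infinite and virtually solvable. After replacing $Z$ by a finite \'etale cover, there is a nonconstant morphism $a\colon Z\to A$, where $A$ is an abelian variety or $\bC^*$, such that $a_*(K_Z)=0$. This cover has a gauge.
\end{lemma}
\begin{proof}
A finitely generated subring of $\bC$ embeds in $\bZ_p$ for some prime $p$ \cite{cas}. So we may regard $\rho$ as a homomorphism to $\GL_N(\bZ_p)$, and it extends to the profinite completion $\wh\pi$. The closure of $\rho(\pi_1(Z))$ has an open subgroup which is an infinite, solvable, finitely generated pro-$p$ group. The last open term of the closed derived series of that subgroup maps onto $\bZ_p$. Pass to the corresponding cover of $Z$. Then the space $V\subseteq H^1(Z;\bQ_p)$ of continuous homomorphisms $\wh\pi_1(Z)\to\bQ_p$ that vanish on the kernel of $\wh\pi_1(Z)\to\wh\pi$ is nonzero. If $V_0\subseteq H^1(Z;\bQ)$ is the annihilator of $K_Z$, then
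\begin{equation}\label{e:V}
0\ne V\subseteq V_0\otimes\bQ_p.
\end{equation}
Choose a finitely generated field $k\subset\bC$ over which $f$, a base point of $Z$, a compactification $\ol Z$ and its boundary components are defined. The absolute Galois group $G_k$ acts compatibly on $\wh\pi_1(Z)$ and $\wh\pi$, so it preserves $V$.

Suppose first that $V'=V\cap H^1(\ol Z;\bQ_p)$ is nonzero. Let $\alpha\colon\ol Z\to A$ be the Albanese map, so that $H^1(A;\bQ)=H^1(\ol Z;\bQ)$. By Faltings' theorem over finitely generated fields \cite{fal}, the $G_k$-module $H^1(A;\bQ_p)$ is semisimple and all of its endomorphisms come from $\End(A)\otimes\bQ_p$. In particular, some projector onto $V'$ does. By \eqref{e:V}, the $\bQ$-linear map
\[
\End(A)\otimes\bQ\longrightarrow\Hom\bigl(H^1(A;\bQ),\,H^1(Z;\bQ)/V_0\bigr)
\]
has nonzero kernel after tensoring with $\bQ_p$. Hence it kills a nonzero endomorphism $\varphi$ of $A$. Take $a=\varphi\circ\alpha$.

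Suppose next that $V'=0$ (for this case cf.~\cite[\S5]{jan}). The residues along the boundary embed the Tate twist $V(1)$ in a trivial $G_k$-module. So $V(1)$ consists of invariant classes. The model $Z_k$ has a rational point, so by the Hochschild--Serre spectral sequence these classes come from $H^1_{\text{\'et}}(Z_k,\bQ_p(1))$. Consider the Kummer sequences
\[
0\to\cO(Z_k)^*/p^m\to H^1_{\text{\'et}}(Z_k,\mu_{p^m})\to\Pic(Z_k)[p^m]\to0.
\]
The group $\Pic(Z_k)$ is finitely generated, by the theorems of Mordell--Weil--N\'eron and N\'eron--Severi, so the inverse limit of the last terms is zero. Moreover, $\cO(Z_k)^*/k^*$ is finitely generated, and constants have zero class on $Z$. Hence $V\subseteq V_1\otimes\bQ_p$, where $V_1\subseteq H^1(Z;\bQ)$ is spanned by the classes of morphisms $Z\to\bC^*$. By \eqref{e:V}, $V_0\cap V_1\neq0$. This gives $a\colon Z\to\bC^*$.

If $A$ is an abelian variety, let $\Delta$ be its universal cover with a Euclidean metric, let $u$ be a lift of $a$, and let $\omega=dd^c\psi$, which is the pullback of a flat K\"ahler form. If $A=\bC^*$, let $\Delta=\bR$, let $u=\arg a$, and let $\omega$ be a small multiple of the pullback of the Fubini--Study form. Here (a) holds because $dd^c(\arg z)^2$ is a positive multiple of $i\,dz\wedge d\bar z/|z|^2$. In both cases take $o=0$ and $q=a$. For a suitable $\ol Z$, the form $\omega$ extends smoothly to $\ol Z$ and $u$ extends continuously to the universal cover of $\wh Z$. So (b) holds with $g=0$.
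\end{proof}

For the remaining case we quote five results. Local monodromy always means monodromy around the boundary components of a compactification.
\begin{enumerate}[\upshape(F1)]
\item The representations with quasi-unipotent local monodromy are Zariski dense in $\Hom(\pi,\GL_N(\bC))$ \cite{ek}.

\item The pullback of a semisimple local system along a morphism of smooth varieties is semisimple \cite{moc2}. Scaling the Higgs field defines an action of $\bC^*$ on isomorphism classes of semisimple local systems with unipotent local monodromy. This action commutes with pullback, its orbit maps into the character variety are continuous, and its fixed points underlie polarized complex variations of Hodge structure (\cite{moc1,sim}; see also \cite[Theorem~1.12]{bbt2}).

\item Let $\tau$ be a semisimple local system of rank $N$ on $Z$, with unipotent local monodromy and with coefficients in a finite extension $E$ of $\bQ_p$. There is an equivariant pluriharmonic map $u_\tau$ from $\wt Z$ to the extended Bruhat--Tits building of $\GL_N(E)$ with the following properties. Over a dense Zariski open subset of $Z$, it locally takes values in an apartment $\bR^N$, and there $du_\tau=(\operatorname{Re}\eta_1,\dots,\operatorname{Re}\eta_N)$ with the $\eta_j$ holomorphic. On a generically finite cover of $Z$, the $\eta_j$ become single-valued and extend holomorphically to a compactification (\cite[Theorem~A]{bddm}, \cite[Theorems~A and~C]{dm}, \cite[\S\S10--11]{bbt2}).

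\item Let $\Sigma$ be a set of semisimple local systems of rank $N$ on $Z$ with unipotent local monodromy. Suppose $\Sigma$ is \emph{absolute $\ol\bQ$-constructible}. This means that its conjugate under every automorphism of $\bC$, formed by means of the Riemann--Hilbert correspondence, is $\ol\bQ$-constructible. Fix a nonarchimedean place of $\ol\bQ$. Then the forms $\eta_j$ attached at this place to all the $\ol\bQ$-points of $\Sigma$ define an algebraically integrable foliation. That is, at a general point their common kernel is the kernel of $dq$, for a dominant rational map $q\colon Z\dashrightarrow B$ (Bakker--Brunebarbe--Tsimerman \cite[Theorem~1.10]{bbt2}, extending \cite{eys}; see also \cite{bak}).

\item Consider a polarized integral variation of Hodge structure on $Z$ with unipotent local monodromy. Its period map is a dominant algebraic morphism followed by a closed immersion \cite[Theorem~1.1]{bbt1}. Near each boundary point of the universal cover of $\wh Z$, the Hodge norms of flat sections and of their duals are bounded by powers of $|\log\delta|$. The same is true of local generators of the canonical extension of the Griffiths bundle $\bigotimes_j\det F^j$, and of its dual (\cite[\S5]{cks}, \cite[\S5]{kol85}).
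\end{enumerate}
The alternative used in the next proof, between an unbounded $p$-adic local system and an integral variation of Hodge structure, is the one that underlies the work on the Shafarevich conjecture \cite{sim,eys,bru}.

\begin{lemma}\label{l:nonsolvable}
If $\rho(\pi_1(Z))$ is not virtually solvable, then some variety \'etale over $Z$ has a gauge.
\end{lemma}
\begin{proof}
We claim that some semisimple $\tau\colon\pi\to\GL_N(\bC)$ with quasi-unipotent local monodromy has infinite image on $\pi_1(Z)$. Suppose not. By Jordan's theorem, each finite subgroup of $\GL_N(\bC)$ has an abelian subgroup of index at most a constant $J$. Let $\Lambda$ be the intersection of the finitely many subgroups of index at most $J$ in $\pi_1(Z)$. Every such $\tau$ kills $[\Lambda,\Lambda]$. So the elements of $[\Lambda,\Lambda]$ act unipotently in every $N$-dimensional representation of $\pi$ with quasi-unipotent local monodromy. By (F1), they act unipotently in $\rho$. By Kolchin's theorem $\rho(\Lambda)$ is solvable, a contradiction.

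After passing to finite \'etale covers of $X$ and $Z$, we may assume that $\tau$ has unipotent local monodromy. (Replacing $X$ by a cover through which $f$ factors does not change $K_Z$.) Let $\cM$ be the set of semisimple local systems of rank $N$ on $X$ with unipotent local monodromy. It is a closed subset of the character variety, defined over $\bQ$. Put $\Sigma=f^*\cM$. The members of $\Sigma$ are semisimple by (F2), have unipotent local monodromy, and are trivial on $K_Z$. Conjugation by an automorphism of $\bC$ commutes with pullback and preserves both semisimplicity and unipotence of local monodromy. So a conjugate of $\Sigma$ is the analogous set for the conjugate morphism, and is $\ol\bQ$-constructible by Chevalley's theorem. Thus (F4) applies to $\Sigma$. For $\gamma\in\pi_1(Z)$, let $t_\gamma$ be the regular function on $\cM$ given by the trace of $f_*\gamma$.

\smallskip
\emph{Case 1: some $t_\gamma$ takes a value at a $\ol\bQ$-point that is not an algebraic integer.} Let $\tau_1\in\Sigma$ be the pullback of that point, and fix a place at which the value is not integral. Add $\ol\bQ$-points $\tau_2,\dots,\tau_m$ of $\Sigma$ until their forms cut out the foliation of (F4) at a general point. Let $\Delta$ be the product of the corresponding buildings, and put $u=(u_{\tau_1},\dots,u_{\tau_m})$. Let $o$ be the point given by the standard lattices. Its orbit meets bounded sets in finite sets, since the residue fields are finite.

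Replace $Z$ by a variety \'etale over it, so that $u$ locally takes values in an apartment everywhere, and all the forms $\eta_j$ of $\tau_1,\dots,\tau_m$ are holomorphic on $\ol Z$. Since $\Delta$ is CAT(0), the function $\dist(x,o)^2-|x|^2$ is convex on each apartment. A convex function of a pluriharmonic map is psh. Hence (a) holds with $\omega$ a positive multiple of $\sum i\,\eta_j\wedge\ol{\eta_j}$. The form $\omega$ is smooth on $\ol Z$, and $|du|$ is bounded with respect to a smooth metric on $\ol Z$. So $\psi$ is locally bounded on the universal cover of $\wh Z$, which gives (b). Condition (c) follows from (F4). If $\omega$ were zero, then $u$ would be constant, and $\tau_1$ would preserve a norm and have integral traces at the chosen place. So $\omega\neq0$.

\smallskip
\emph{Case 2: all values of the $t_\gamma$ at $\ol\bQ$-points are algebraic integers.} A nonconstant regular function on an irreducible variety omits only finitely many values. So each $t_\gamma$ is constant on each connected component of $\cM$. A semisimple local system is determined by its traces, so $f^*$ is constant on each component. By (F2), every member of $\Sigma$ is fixed by $\bC^*$ and underlies a polarized complex variation of Hodge structure.

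Choose a $\ol\bQ$-point in the component of $\tau$, realize it over a number field, restrict scalars to $\bQ$, and pull back to $Z$. We obtain a rational local system $\mathbb V$ whose complexification is a sum of members of $\Sigma$, one of which is $f^*\tau$. The trace form is nondegenerate on the semisimple algebra spanned by the monodromy of $\mathbb V$, and it takes integer values on the $\bZ$-span of the monodromy. That span is therefore a finitely generated group, and $\mathbb V$ has an invariant lattice.

The real local system $(\mathbb V\oplus\mathbb V)_\bR$ has complexification $\mathbb V_\bC\oplus\ol{\mathbb V_\bC}$. So it underlies a real variation of weight $0$, polarized by a flat symmetric form $S$. Rational forms are dense among flat symmetric forms. A rational one close to $S$ can be written $S(T\cdot,\cdot)=S(\sqrt T\cdot,\sqrt T\cdot)$, with $T$ flat, self-adjoint and close to the identity. Pulling back the Hodge filtration by $\sqrt T$, we obtain a polarized integral variation on $Z$, of rank $r$, say. Its monodromy is infinite and is trivial on $K_Z$. After passing to a finite cover, the monodromy lies in a torsion-free arithmetic group.

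Let $\Delta=\GL_r(\bR)/O(r)$, let $o$ be any point, and let $u$ be the Hodge metric. The monodromy lies in $\GL_r(\bZ)$, so it acts properly on $\Delta$. Since it is infinite, $u$ is not constant, and the Higgs field $\theta$ is not zero. The map $u$ is pluriharmonic, and the Hessian of $\dist(\cdot,o)^2$ is at least twice the metric. Hence (a) holds with $\omega$ a small positive multiple of $i\tr(\theta\wedge\theta^*)$. By Griffiths' curvature formula, $\omega$ is a positive multiple of the Chern form of the Griffiths bundle. Compare the Hodge metric on that bundle with a smooth metric on its canonical extension. By (F5), we get $\omega=\beta+dd^cg$, where both $g$ and $\dist(u,o)$ are $O(\log|\log\delta|)$ near each boundary point. This gives (b). The kernel of $\omega$ is the kernel of the differential of the period map, and $u$ is locally constant along the fibers of that map. So (c) also follows from (F5).
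\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
Say that a smooth variety $Z$ over $X$ has property $(P_k)$ if, for every induced module $L$, we have $H^i(Z;L)=0$ for $i<k$, and $H^k(Z;L)$ is free abelian whenever $L$ is. Then $(P_k)$ implies $(P_{k-1})$, and $(P_0)$ always holds. We prove $(P_{l(Z)})$ by induction on $\dim Z$, the case of a point being trivial.

One passes from a dense Zariski open subset of $Z$ to $Z$ by finitely many inclusions $U-Y\subset U$, where $U$ is open in $Z$ and $Y$ is a smooth closed subvariety of $U$ of codimension $c>0$. Each inclusion has a Gysin sequence
\begin{equation}\label{e:gysin}
\cdots\to H^{i-2c}(Y;L)\to H^i(U;L)\to H^i(U-Y;L)\to H^{i+1-2c}(Y;L)\to\cdots.
\end{equation}
By the definition of rank, $l(Y)\ge l(Z)-2c$. So by the inductive hypothesis, $(P_{l(Z)})$ passes from $U-Y$ to $U$. Put $e=e(Z)$. Since $l(Z)\le e$, it suffices to find a dense Zariski open subset of $Z$ with property $(P_e)$. We may assume $e>0$, so that $\rho(\pi_1(Z))$ is infinite.

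Shrink $Z$ so that all fibers of $sf$ have dimension at most $\dim Z-e$. If $Z'$ is \'etale over $Z$, then every subvariety $Y'$ of $Z'$ has $e(Y')\ge e-\codim Y'$. So a smooth locally closed subvariety $Y\subset Z'$ of codimension $c>0$ has $l(Y)\ge e-c$. By induction,
\begin{equation}\label{e:sub}
\text{every such $Y$ has property $(P_{e-c})$.}
\end{equation}

By Lemmas~\ref{l:solvable} and~\ref{l:nonsolvable}, some variety \'etale over $Z$ has a gauge. Let $q\colon Z'\to B$ be given by Lemma~\ref{l:fibration}, let $F$ be a fiber, and put $b=\dim B>0$. Let $L$ be an induced module on $Z'$, decomposed as in \eqref{e:induced}. Since $F$ has the homotopy type of a finite complex, $H^j(F;L)$ is a direct sum indexed by the orbits of $\pi_1(F)$ on $I$. The group $\pi_1(B)$ permutes the summands according to its action on the set of orbits, where all stabilizers equal $q_*(K_{Z'})$. So $H^j(F;L)$ is induced from $q_*(K_{Z'})$, and therefore from a good subgroup. By Lemma~\ref{l:good}, the Serre spectral sequence of $q$ has only one nonzero column, and
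\begin{equation}\label{e:serre}
H^i(Z';L)=H^b\bigl(B;H^{i-b}(F;L)\bigr).
\end{equation}
By \eqref{e:sub}, $F$ has property $(P_{e-b})$. So \eqref{e:serre} and Lemma~\ref{l:good} show that $Z'$ has property $(P_e)$.

By \eqref{e:gysin} and \eqref{e:sub}, every dense Zariski open subset of $Z'$ has property $(P_e)$ as well. Indeed, for $i\le e$ the first term displayed in \eqref{e:gysin} vanishes. The last term vanishes for $i<e$, and for $i=e$ it is free abelian if $L$ is. We may therefore shrink $Z$ and $Z'$ so that $Z'\to Z$ is a finite \'etale cover.

Let $R$ be the permutation module $\bZ[\pi_1(Z)/\pi_1(Z')]$, and embed $\bZ$ in $R$ by the sum of the cosets. For an induced module $L$ on $Z$, the module $L'=L\otimes(R/\bZ)$ is again induced, and Shapiro's lemma gives an exact sequence
\[
H^{i-1}(Z;L')\to H^i(Z;L)\to H^i(Z';L).
\]
By induction on $i$, for all $L$ simultaneously, $H^i(Z;L)=0$ for $i<e$. It follows that $H^e(Z;L)$ embeds in $H^e(Z';L)$. Hence $Z$ has property $(P_e)$.
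\end{proof}

The input for Theorem~\ref{t:counter} is the following result from the preprint \cite[Theorem~1.1]{oai}, which is used nowhere else in this paper: \emph{there is a smooth projective fourfold $Y$ with large fundamental group, containing an abelian surface $A$ such that $\pi_1(A)\to\pi_1(Y)$ has infinite cyclic image.} We also use the quasi-projective Lefschetz theorem \cite[Part~II, \S5.1]{gm}: if $S$ is a smooth locally closed subvariety of projective space, then the inclusion of a general hyperplane section is an isomorphism on $\pi_i$ for $i<\dim S-1$.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Put $P=Y\times Y$, $T=A\times A$ and $G=\pi_1(P)$. Then $G$ is large, $T$ has codimension $4$, and the image of $\pi_1(T)$ in $G$ is $\bZ^2$. Fix a very ample bundle $\cO(1)$ on $P$. For large $m$, let $V$ be the intersection of three general hypersurfaces of degree $m$ containing $T$. The linear system of these hypersurfaces embeds $P-T$ in projective space. So $V-T$ is smooth and connected of dimension $5$, and
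\[
\pi_i(V-T)=\pi_i(P-T)=\pi_i(P)\qquad(i\le2).
\]
Every component of $V$ has dimension at least $5$, so $V$ is irreducible. It is smooth at a general point of $T$, because the three equations have independent differentials there. Since $\pi_1(V-T)\to\pi_1(V_{\rm reg})$ is onto, we also have $\pi_1(V_{\rm reg})=G$.

For large $m'$, embed $V_{\rm reg}$ in projective space by the sections of $\cO(m')$ that vanish on the singular locus of $V$. Let $\lambda$ be a general such section, and put
\[
U=V-\{\lambda=0\},\qquad T_0=T\cap U,\qquad U'=U-T_0.
\]
Then $U$ is smooth and affine, $T_0$ is a nonempty smooth divisor in it, and $U'$ is affine. Both $U$ and $U'$ lie in $P$, so their fundamental groups are large. We show that one of them is the required variety.

First, both fundamental groups map onto $G$ with finite kernel. Let $S$ be $V_{\rm reg}$ or $V-T$, in the embedding just chosen, and let $S^*\to S$ be the punctured affine cone. Then $S-\{\lambda=0\}$ is isomorphic to $S^*\cap\{\lambda=1\}$, which is a general hyperplane section of $S^*$. The Lefschetz theorem and the homotopy sequence of the bundle $S^*\to S$ give an exact sequence
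\[
\pi_2(S)\to\bZ\to\pi_1(S-\{\lambda=0\})\to G\to1,
\]
in which the first map is, up to sign, the degree of $\cO(m')$. The group $\pi_2(S)$ maps onto $\pi_2(P)=H_2(\wt P)$, so we need a $2$-cycle of nonzero degree in $\wt P$. The restriction of $c_1(\cO(1))$ to $A\times\{\mathrm{pt}\}$ is a nondegenerate alternating form on $\pi_1(A)=\bZ^4$. It cannot vanish identically on the kernel of $\pi_1(A)\to G$, which has rank $3$. This yields a $2$-torus of nonzero degree that lifts to $\wt P$.

Next, $H^j(T_0;\bQ G)\ne0$ for some $j\le2$. For $\pi_1(T_0)$ maps onto $\pi_1(T)$, so on $T_0$ the module $\bQ G$ is a direct sum of copies of $R=\bQ[\bZ^2]$. If $H^j(T_0;R)$ vanished for all $j\le2$, the Koszul resolution $0\to R\to R^2\to R\to\bQ\to0$ would give $H^0(T_0;\bQ)=0$. The exact sequence
\[
H^{j+1}(U';\bQ G)\to H^j(T_0;\bQ G)\to H^{j+2}(U;\bQ G)
\]
now shows that one of $U$ and $U'$ has nonzero cohomology with coefficients in $\bQ G$ in some degree $i\le4$. Call that variety $X$, and put $\pi=\pi_1(X)$. Since $\pi\to G$ has finite kernel, $\bQ G$ is a direct summand of $\bQ\pi$. Hence $H^i(X;\bZ\pi)\otimes\bQ=H^i(X;\bQ\pi)\neq0$.

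Finally, the strict transform of $V$ in the blow-up of $P$ along $T$ is a smooth complete intersection. By adjunction, its canonical bundle is the pullback of the canonical bundle of $P$ twisted by $\cO(3m)$, and so it has a nonzero section for large $m$. Thus a compactification of $X$ has a nonzero holomorphic $5$-form. A nonzero logarithmic form has nonzero class in cohomology \cite[\S3.2]{del}, so $H^5(X;\bZ)\neq0$. Since $X$ is affine of dimension $5$, $H^5(X;\bZ\pi)$ maps onto this group.
\end{proof}

\begin{remark}\label{r:sharp}
If $\rho$ is faithful, then $l=l(X)$ is exactly the least degree in which some Zariski open subset of $X$ has nonzero cohomology with coefficients in $\bZ\pi$. One inequality is Theorem~\ref{t:rank}, since the rank does not decrease on passing to an open subset.

For the other, choose $Y$ with $l=2c+e$, where $c=\codim Y$ and $e=e(Y)$. After shrinking $Y$, it is smooth and is a fiber bundle over a smooth affine variety $C$ of dimension $e$, with smooth connected fibers contracted by $s$. We may assume that $C$ has algebraically independent units $h_1,\dots,h_e$. The fundamental group of a fiber has finite image $\Phi$ in $\pi$, so the augmentation $(\bQ\pi)^\Phi\to\bQ$ is onto. The functor $H^e(C;-)$ is right exact, so the cup product of the classes of the $h_j$ lifts to $H^e(C;(\bQ\pi)^\Phi)$. The pullback of this lift to $H^e(Y;\bQ\pi)$ is nonzero on every dense Zariski open subset of $Y$, because its augmentation is represented by a nonzero logarithmic form. Choose an affine open set $U\subseteq X$ in which $Y\cap U$ is closed and nonempty. If $c=0$, we are done. Otherwise $H^{l-1}(U-Y;\bQ\pi)=0$ by Theorem~\ref{t:rank}, and \eqref{e:gysin} embeds $H^e(Y\cap U;\bQ\pi)$ in $H^l(U;\bQ\pi)$.
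\end{remark}

\begin{remark}
For a smooth closed subvariety $X$ of $(\bC^*)^N$, Lemma~\ref{l:good} alone proves Theorem~\ref{t:main}. Indeed, the kernel of $\pi\to\bZ^N$ is good, by means of the pluriharmonic function
\[
\phi=-\operatorname{Re}\sum_j(\log z_j)^2=\sum_j\bigl((\arg z_j)^2-(\log|z_j|)^2\bigr).
\]
In particular, this gives a proof of the theorem of \cite{djlo} that makes no use of the intersection poset.

Between Theorems~\ref{t:main} and~\ref{t:counter} lies the case in which the map from $\pi$ to its profinite completion is large. We do not know whether the conclusion of Theorem~\ref{t:main} holds there.
\end{remark}

\end{document}
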